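\documentclass{article}

\usepackage[textwidth=151.7mm]{geometry}
\usepackage{amssymb, mathtools, bm, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\cost}{cost}

\title{A Short Analysis of the Greedy Algorithm for\\ Stochastic Online Scheduling on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that jobs with random processing times arrive over time and must be dispatched at once to unrelated machines, so as to minimize the expected total weighted completion time. J\"ager showed that greedy assignment followed by $\alpha$-point scheduling is $(8+4\Delta)$-competitive with randomization and $(3+\sqrt5)(2+\Delta)$-competitive without, where $\Delta$ bounds the squared coefficients of variation. Against fixed-assignment policies the same bounds hold with $\Delta=0$. We give a short, self-contained proof of all four guarantees that uses no linear program. We cut the algorithm's virtual schedule into busy periods and apply the inequality $a\ell\le a^2/4+\ell^2$ once to each of them. The same proof shows that a different value of $\alpha$ lowers the deterministic constant from $3+\sqrt5\approx5.24$ to $(5+\sqrt{17})/2\approx4.56$.
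\end{abstract}

\section{Introduction}\label{sec:introduction}

We study the problem $\mathrm R\mid \bm p_{ij}\sim\mathrm{stoch},\ r_j\mid \E[\sum w_j\bm C_j]$. There are $m$ machines and $n$ jobs. Job~$j$ has a weight $w_j\ge0$ and a release date $r_j\ge0$. It must run without interruption on one machine, and it occupies machine~$i$ for a random time $\bm p_{ij}\ge0$ with mean $\bar p_{ij}\in(0,\infty)$. Processing times that belong to different jobs are independent. Throughout, random variables are printed in bold, and $\Delta$ is a number with $\Var[\bm p_{ij}]\le\Delta\,\bar p_{ij}^2$ for all $i$ and $j$.

A \emph{scheduling policy} decides which jobs to start on the basis of the distributions and of what it has observed so far. Until it starts a job, it has observed only other jobs. Hence the machine and the start time $\bm S_j$ of job~$j$ are jointly independent of the processing times of~$j$. This is the only form of non-anticipativity that we need. A \emph{fixed-assignment policy} chooses the machines of all jobs independently of all processing times, but it may sequence the jobs on each machine adaptively.

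An \emph{online policy} learns of job~$j$ only at time~$r_j$. It is \emph{$c$-competitive} within a class of policies if, on every instance, its expected total weighted completion time is at most $c$ times that of every policy in the class. The latter policies know all jobs and their distributions in advance. If the online policy is randomized, the expectation includes its random choices.

\subsection{Related work}

\paragraph{Stochastic online scheduling}
M\"ohring, Schulz, and Uetz~\cite{MSU99} obtained the first approximation guarantees in terms of $\Delta$, for identical machines. Skutella, Sviridenko, and Uetz~\cite{SSU16} treated unrelated machines offline and showed that fixed-assignment policies must lose a factor linear in~$\Delta$. The online model is due to Megow, Uetz, and Vredeveld~\cite{MUV06}. Schulz~\cite{Sch08} introduced the policies RSOS and DSOS for it, building on $\alpha$-point scheduling of deterministic jobs~\cite{PSW98,Goe97,GQS02}. Gupta, Moseley, Uetz, and Xie~\cite{GMUX20,GMUX21} gave the first online policy for unrelated machines. J\"ager~\cite{Jag23} then combined Schulz's policies with a new greedy assignment rule. His main theorem is the subject of this paper.

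\paragraph{Analyses of greedy assignment}
The proofs in \cite{GMUX20,GMUX21,Jag23} fit a solution to the dual of a time-indexed linear program, in the manner of Anand, Garg, and Kumar~\cite{AGK12}. We know of no other proof of J\"ager's theorem. For deterministic jobs \emph{without} release dates, quadratic arguments are available. They go back to online load balancing~\cite{AAG95}. Cole, Correa, Gkatzelis, Mirrokni, and Olver~\cite{CCG11} bounded the price of anarchy of Smith's rule by~$4$ by integrating over a threshold for the Smith ratio and applying a Cauchy--Schwarz inequality. Kashaev~\cite{Kas25} used their inner product in a semidefinite dual fitting to reprove that the greedy algorithm is $4$-competitive in that setting.

\subsection{Results and methodology}

We prove J\"ager's theorem (Theorem~\ref{thm:unrelated} below) for the same policies and with the same constants. As in~\cite{Jag23}, the policies are compared with a surrogate cost~$V$, which is read off a virtual preemptive schedule. The main task is to bound $V$ by the cost of an arbitrary policy. The original proof does so in three steps:
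\begin{enumerate}
\item It discretizes time and compares $V$ with a time-indexed linear program by dual fitting.
\item It relates this program to adaptive policies through an inequality from~\cite{GMUX20}.
\item It relates the program to fixed-assignment policies through a second linear program, whose optimal solution is known from a theorem of Goemans~\cite{Goe96,Goe97}.
\end{enumerate}

We replace all three steps by one observation. Keep only the jobs whose ratio of weight to expected length exceeds some threshold, and consider a busy period $[b,b+a]$ that they form in the virtual schedule of a machine. For a job released in this period, the greedy rule sees a backlog that ends by time~$b+a$. No policy can start such a job before time~$b$. So if a competing policy puts an expected load~$\ell$ of these jobs on the machine, then it pays about $b\ell+\ell^2/2$, whereas greedy was offered the same jobs for at most about $(b+a)\ell$. Now $a\ell\le a^2/4+\ell^2$, and $a^2/4$ is at most half of what the period contributes to~$V$. The two classes of competing policies differ only in one second-moment estimate.

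Several ingredients are borrowed. The busy periods are the canonical sets of Goemans~\cite{Goe97}, and the quadratic inequality plays the role that it has in~\cite{CCG11}. The way we take expectations in Lemma~\ref{lem:policy} is that of~\cite{MSU99}. Section~\ref{sec:single} merges the single-machine arguments of \cite{GQS02,Sch08,Jag23} into one shorter calculation. The new step is to compare the competing policy directly with each busy period of the \emph{algorithm}, which takes care of release dates and random processing times together. No result from the literature is used without proof.

\subsection{Outline}

Section~\ref{sec:single} introduces the busy periods and bounds the cost of RSOS and DSOS on one machine. Section~\ref{sec:unrelated} analyzes the assignment rule and completes the proof. The improved deterministic guarantee is derived in Section~\ref{sec:refined}, and Section~\ref{sec:conclusion} contains final remarks.

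\section{Busy periods and $\alpha$-points on a single machine}\label{sec:single}

In this section there is one machine, and we omit its index. Let $\rho_j\coloneqq w_j/\bar p_j$. In the \emph{virtual schedule}, job~$j$ has the deterministic length~$\bar p_j$ and may be preempted. At every time, the machine processes an available (released and unfinished) job with the largest ratio~$\rho_j$, with ties broken by index. The \emph{mean busy time} $M_j$ is the average of the times at which $j$ is processed in this schedule. The \emph{surrogate cost} is
\[V\coloneqq\sum_j w_j\Bigl(M_j+\frac{\bar p_j}2\Bigr).\]

For $\alpha\in(0,1]$, the \emph{$\alpha$-point} of~$j$ is the first time by which $j$ has received $\alpha\bar p_j$ units of virtual processing. The policies that we consider put each job~$j$ into a first-in-first-out queue at its $\bm\alpha_j$-point, and the real machine serves this queue without unnecessary idle time. RSOS draws the $\bm\alpha_j$ independently and uniformly from $(0,1]$. The policy $\mathrm{SOS}(\alpha)$ uses the same fixed value~$\alpha$ for all jobs. DSOS is $\mathrm{SOS}(\phi-1)$, where $\phi=(1+\sqrt5)/2$.

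For $\lambda>0$, call job~$j$ \emph{$\lambda$-heavy} if $\rho_j\ge\lambda$. Since $w_j=\int_0^{\rho_j}\bar p_j\dif\lambda$, all numbers $z_j\ge0$ satisfy
\begin{equation}\label{eq:levels}
\sum_j w_jz_j=\int_0^\infty\sum_{j:\,\rho_j\ge\lambda}\bar p_jz_j\dif\lambda.
\end{equation}
The virtual schedule processes a $\lambda$-heavy job whenever one is available. A \emph{$\lambda$-period} is a maximal interval $[b,b+a]$ with $a>0$ during which it processes $\lambda$-heavy jobs without a break. Each $\lambda$-heavy job is processed within a single $\lambda$-period, because it is available from its release until its completion. We identify a period with the set~$B$ of jobs processed in it, and write $b_B$ for its start and $a_B=\sum_{j\in B}\bar p_j$ for its length. For any linear order $\preceq$ on~$B$, let
\begin{equation}\label{eq:h}
h_B\coloneqq\sum_{j,k\in B:\,k\preceq j}\bar p_j\bar p_k=\frac{a_B^2}{2}+\frac12\sum_{j\in B}\bar p_j^2.
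\end{equation}
The right-hand side shows that $h_B$ does not depend on the order. The jobs of $B$ fill their period, so
\begin{equation}\label{eq:period}
\sum_{j\in B}\bar p_j\Bigl(M_j+\frac{\bar p_j}2\Bigr)=\int_{b_B}^{b_B+a_B}t\dif t+\frac12\sum_{j\in B}\bar p_j^2=a_Bb_B+h_B.
\end{equation}
With \eqref{eq:levels} this gives
\[V=R+H,\qquad\text{where}\quad R\coloneqq\int_0^\infty\sum_B a_Bb_B\dif\lambda\quad\text{and}\quad H\coloneqq\int_0^\infty\sum_B h_B\dif\lambda,\]
and the sums range over the $\lambda$-periods.

\begin{proposition}\label{prop:single}
For every $\alpha\in(0,1]$,
\[\E\Bigl[\sum_j w_j\bm C_j^{\mathrm{RSOS}}\Bigr]\le2V\qquad\text{and}\qquad\E\Bigl[\sum_j w_j\bm C_j^{\mathrm{SOS}(\alpha)}\Bigr]\le\Bigl(1+\frac1\alpha\Bigr)R+(2+\alpha)H.\]
For $\alpha=\phi-1$ the second bound equals $(\phi+1)V$.
\end{proposition}

\begin{proof}
Let $\bm q_j$ be the time at which $j$ enters the queue. These times are distinct, since the virtual schedule processes $j$ just before~$\bm q_j$. Write $k\preceq j$ if $\bm q_k\le\bm q_j$. From time~$\bm q_j$ until it completes~$j$, the real machine is busy with jobs $k\preceq j$. Hence $\bm C_j\le\bm q_j+\sum_{k\preceq j}\bm p_k$. The order is independent of the processing times, so $\E[\bm C_j]\le\E[\bm q_j+\sum_{k\preceq j}\bar p_k]$.

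Fix a $\lambda$-period~$B$ and omit the subscript~$B$. The jobs with $\bm q_k\in(b,b+a]$ are exactly those in~$B$. With $\bm U\coloneqq\sum_{k:\,\bm q_k\le b}\bar p_k$, equation~\eqref{eq:h} therefore yields
\begin{equation}\label{eq:queue}
\sum_{j\in B}\bar p_j\E[\bm C_j]\le\sum_{j\in B}\bar p_j\E[\bm q_j]+a\,\E[\bm U]+h.
\end{equation}

Under RSOS, $\bm q_k$ is uniformly distributed over the times at which $k$ is processed virtually. Thus $\E[\bm U]$ is the amount of virtual work done by time~$b$, which is at most~$b$. Also $\E[\bm q_j]=M_j$, so the first sum on the right of~\eqref{eq:queue} is at most $ab+h$ by~\eqref{eq:period}. The total is at most $2(ab+h)$.

Under $\mathrm{SOS}(\alpha)$, each job counted in $\bm U$ has received an $\alpha$-fraction of its virtual processing by time~$b$, so $\bm U\le b/\alpha$. For $j\in B$, only jobs of $B$ are processed virtually between $b$ and~$\bm q_j$, and those with $k\succeq j$ receive at most an $\alpha$-fraction. Hence
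\[\bm q_j\le b+\sum_{k\in B:\,k\prec j}\bar p_k+\alpha\sum_{k\in B:\,k\succeq j}\bar p_k.\]
By~\eqref{eq:h}, the first sum on the right of~\eqref{eq:queue} is at most $ab+h+\alpha h$. The total is at most $(1+1/\alpha)\,ab+(2+\alpha)\,h$.

In both cases, sum over the $\lambda$-periods, integrate over~$\lambda$, and use~\eqref{eq:levels}. The last claim holds because $1/(\phi-1)=\phi$.
\end{proof}

\section{Greedy assignment to unrelated machines}\label{sec:unrelated}

Every machine~$i$ now keeps a virtual schedule of the jobs assigned to it, with lengths $\bar p_{ij}$ and ratios $\rho_{ij}\coloneqq w_j/\bar p_{ij}$. The jobs are considered in order of release, with ties broken arbitrarily. Let $\cost(j\to i)$ be the amount by which the surrogate cost of machine~$i$ would grow if $j$ were added to the jobs assigned to it so far. The greedy rule of~\cite{Jag23} sends $j$ to a machine that minimizes this amount. Running RSOS or DSOS on every machine gives the online policies \emph{GA-RSOS} and \emph{GA-DSOS}.

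\begin{theorem}[J\"ager~\cite{Jag23}]\label{thm:unrelated}
Let the squared coefficients of variation be at most~$\Delta$.
\begin{enumerate}
\item GA-RSOS is $(8+4\Delta)$-competitive within all scheduling policies and $8$-competitive within fixed-assignment policies.
\item GA-DSOS is $(3+\sqrt5)(2+\Delta)$-competitive within all scheduling policies and $2(3+\sqrt5)$-competitive within fixed-assignment policies.
\end{enumerate}
\end{theorem}

From now on, periods refer to the \emph{final} virtual schedules, and $V$, $R$, and $H$ are summed over the machines. The assignment is deterministic, so Proposition~\ref{prop:single} applies to each machine and holds for these sums as well. Let $e_i(\lambda,t)$ be the end of the $\lambda$-period on machine~$i$ that contains time~$t$. If there is no such period, let $e_i(\lambda,t)\coloneqq t$.

\begin{lemma}\label{lem:cost}
For every job~$j$ and every machine~$i$,
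\[\cost(j\to i)\le\int_0^{\rho_{ij}}\bar p_{ij}\bigl(e_i(\lambda,r_j)+\bar p_{ij}\bigr)\dif\lambda.\]
\end{lemma}

\begin{proof}
Fix~$\lambda$, and consider the virtual schedule of the jobs assigned to~$i$ before~$j$. Let $Q$ be its unfinished $\lambda$-heavy work at time~$r_j$. All these jobs are released by then, so this work is done in the interval $[r_j,r_j+Q]$. Adding $j$ changes nothing before time~$r_j$. If $\lambda>\rho_{ij}$, the $\lambda$-heavy jobs are not affected at all. Otherwise the interval is extended by~$\bar p_{ij}$, and by~\eqref{eq:period} the sum of $\bar p_{ik}(M_k+\bar p_{ik}/2)$ over the $\lambda$-heavy jobs~$k$ grows by
\[\int_{r_j+Q}^{r_j+Q+\bar p_{ij}}t\dif t+\frac{\bar p_{ij}^2}2=\bar p_{ij}\,(r_j+Q+\bar p_{ij}).\]
By~\eqref{eq:levels}, $\cost(j\to i)$ is the integral of this growth over $\lambda\in(0,\rho_{ij}]$.

Later jobs do not change the schedule before $r_j$ either. So the work~$Q$ is also unfinished at time~$r_j$ in the final schedule, which must then process $\lambda$-heavy jobs throughout $[r_j,r_j+Q]$. Hence $r_j+Q\le e_i(\lambda,r_j)$.
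\end{proof}

Now fix a competing policy~$\Pi$ with finite expected cost. Let $\bm X_{ij}$ be the indicator of the event that $\Pi$ runs $j$ on machine~$i$, and let $x_{ij}\coloneqq\E[\bm X_{ij}]$. Put
\[\kappa\coloneqq\begin{cases}2&\text{if $\Pi$ is a fixed-assignment policy,}\\2+\Delta&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:policy}
Let $i$ be a machine, let $a,b\ge0$, and let $K$ be a set of jobs with release dates at least~$b$. Then
\[\sum_{j\in K}x_{ij}\bar p_{ij}\,(b+a+\bar p_{ij})\le\frac{a^2}4+\kappa\sum_{j\in K}\bar p_{ij}\E[\bm X_{ij}\bm C_j^\Pi].\]
\end{lemma}

\begin{proof}
Omit $i$ and $\Pi$, let all sums range over~$K$, and write
\[\ell\coloneqq\sum_j x_j\bar p_j,\qquad s\coloneqq\sum_j x_j\bar p_j^2,\qquad\Gamma\coloneqq\sum_j\bar p_j\E[\bm X_j\bm C_j].\]
We must show that $(b+a)\ell+s\le a^2/4+\kappa\Gamma$. Since $\bm p_j$ is independent of $(\bm X_j,\bm S_j)$, we have $\Gamma=s+\sum_j\E[\bm X_j\bm p_j\bm S_j]$. In particular, $\Gamma\ge s$.

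If $j$ runs on the machine, then $\bm S_j$ is at least $b$ plus the processing times of the jobs of $K$ that precede it there. Multiplying by $2\bm p_j$, summing, and taking expectations gives
\begin{equation}\label{eq:pairs}
2(\Gamma-s)\ge2b\ell+\E[\bm Z],\qquad\text{where}\quad\bm Z\coloneqq\Bigl(\sum_j\bm X_j\bm p_j\Bigr)^2-\sum_j\bm X_j\bm p_j^2.
\end{equation}
By Jensen's inequality and $\E[\bm X_j\bm p_j^2]\le(1+\Delta)\,x_j\bar p_j^2$, we have $\E[\bm Z]\ge\ell^2-(1+\Delta)s$. For a fixed-assignment policy we can do better. The variable $\bm Z$ is a sum of terms $\bm X_j\bm X_k\bm p_j\bm p_k$ with $j\ne k$, in which $\bm X_j\bm X_k$, $\bm p_j$, and $\bm p_k$ are independent. So $\E[\bm Z]$ is unchanged when each $\bm p_j$ is replaced by $\bar p_j$, and the same estimate holds with $\Delta=0$. In both cases, $\E[\bm Z]\ge\ell^2-(\kappa-1)s$.

Insert this in~\eqref{eq:pairs} and add $(\kappa-2)\Gamma\ge(\kappa-2)s$ to obtain
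\[\kappa\Gamma\ge2b\ell+\ell^2+s\ge b\ell+a\ell-\frac{a^2}4+s.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrelated}]
Fix a machine~$i$ and a level~$\lambda$. Take all jobs with $\rho_{ij}\ge\lambda$, wherever the greedy rule sends them, and group them by the $\lambda$-period on~$i$ that contains their release date. Apply Lemma~\ref{lem:policy} to the group of each period~$B$, with $a=a_B$ and $b=b_B$. Apply it to each remaining job~$j$ alone, with $a=0$ and $b=r_j$. For every job, $b+a=e_i(\lambda,r_j)$. Since $a_B^2/4\le h_B/2$, the sum of these inequalities gives
\[\sum_{j:\,\rho_{ij}\ge\lambda}x_{ij}\bar p_{ij}\bigl(e_i(\lambda,r_j)+\bar p_{ij}\bigr)\le\frac12\sum_B h_B+\kappa\sum_{j:\,\rho_{ij}\ge\lambda}\bar p_{ij}\E[\bm X_{ij}\bm C_j^\Pi].\]
Integrate over~$\lambda$ and sum over~$i$, using Lemma~\ref{lem:cost} on the left and~\eqref{eq:levels} on the right. The greedy increments add up to~$V$, and $\sum_i\bm X_{ij}=1$ for every~$j$. Therefore
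\begin{equation}\label{eq:main}
V=\sum_j\min_i\cost(j\to i)\le\sum_{i,j}x_{ij}\cost(j\to i)\le\frac H2+\kappa\,\E\Bigl[\sum_j w_j\bm C_j^\Pi\Bigr].
\end{equation}
As $H\le V$, it follows that $V\le2\kappa\,\E[\sum_j w_j\bm C_j^\Pi]$. By Proposition~\ref{prop:single}, GA-RSOS loses a factor of at most $4\kappa$ against~$\Pi$, and GA-DSOS loses at most $2(\phi+1)\kappa=(3+\sqrt5)\kappa$. The two values of $\kappa$ give the four guarantees.
\end{proof}

\section{A refined deterministic policy}\label{sec:refined}

Inequality~\eqref{eq:main} bounds $2R+H$, and not only $V=R+H$. We can thus afford a larger coefficient of~$R$ in Proposition~\ref{prop:single}, which means that jobs should enter the queue earlier.

\begin{corollary}\label{cor:refined}
Let $\alpha=(\sqrt{17}-3)/4$. Greedy assignment followed by $\mathrm{SOS}(\alpha)$ on every machine is $\frac12(5+\sqrt{17})(2+\Delta)$-competitive within all scheduling policies and $(5+\sqrt{17})$-competitive within fixed-assignment policies.
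\end{corollary}

\begin{proof}
This value satisfies $1+1/\alpha=2(2+\alpha)$. By Proposition~\ref{prop:single} and~\eqref{eq:main}, the expected cost is at most
\[(2+\alpha)(2R+H)\le(2+\alpha)\cdot2\kappa\,\E\Bigl[\sum_j w_j\bm C_j^\Pi\Bigr]=\frac{5+\sqrt{17}}2\,\kappa\,\E\Bigl[\sum_j w_j\bm C_j^\Pi\Bigr].\qedhere\]
\end{proof}

This policy does not need to know~$\Delta$. For every $\Delta$, its guarantee is smaller than that of the deterministic policy tuned to $\Delta$ in~\cite{Jag23}, which is at least $2(1+\sqrt2)(2+\Delta)\approx4.83\,(2+\Delta)$. For $\Delta$ below about $0.28$, the guarantee of Gupta et al.~\cite{GMUX21} within all policies remains smaller than ours.

\section{Concluding remarks}\label{sec:conclusion}

The parameter~$\Delta$ enters the proof only through the estimate of $\E[\bm Z]$ in Lemma~\ref{lem:policy}. In particular, the guarantees against fixed-assignment policies require only finite means.

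Besides Theorem~\ref{thm:unrelated}, the paper~\cite{Jag23} contains sharper single-machine bounds for the case that $\Delta$ is known or the processing times are $\delta$-NBUE. We have not reproved these. They are stated in terms of~$V$, so they can be combined with~\eqref{eq:main} in place of the dual fitting. We leave open whether a randomized choice of the $\bm\alpha_j$ can exploit the slack in~$R$ to beat $8+4\Delta$ without knowledge of~$\Delta$.

\end{document}
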